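\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\En}{\mathcal E_{\log}}
\newcommand{\Ex}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathbf i}
\newcommand{\Ct}{C_\triangle}
\newcommand{\yt}{y_\triangle}

\begin{document}

\title[Optimal Diamond ensembles]{Optimal Diamond ensembles: the logarithmic energy of regular polygons on parallels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Diamond ensemble of Beltr\'an and Etayo places regular polygons on parallels of $\Sp$. For random phases, we compute the least expected logarithmic energy over all parameters up to a bounded error. For chosen phases, under a lower bound on the numbers of vertices, we prove that the least energy has the linear term of the triangular lattice, followed by $\kappa N^{2/3}$ with an explicit $\kappa$. If a parallel may carry several polygons, then $O(\sqrt N)$ polygons suffice to reduce this remainder to $O(N^{3/5})$. All upper bounds come from explicit sets, defined for every large $N$.
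\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Logarithmic energy and Smale's problem}
For $\omega_N=\{x_1,\dots,x_N\}\subset\Sp$ let
\[
\En(\omega_N)=-\sum_{i\ne j}\log\|x_i-x_j\|,
\]
and let $m_N$ be the minimum of this quantity. Smale's 7th problem \cite{Sm} asks for a fast construction of sets with energy at most $m_N+O(\log N)$.

\subsection{What is known about $m_N$}
Put $W=\frac12-\log2$. B\'etermin and Sandier \cite{BS} proved that $m_N=WN^2-\frac12N\log N+C_{\log}N+o(N)$, where
\[
C_{\log}\le \Ct:=2\log2+\frac12\log\frac23+3\log\frac{\sqrt\pi}{\Gamma(1/3)}=-0.0556053\ldots
\]
Equality was conjectured in \cite{BHS}, and a proof is given in the recent preprint \cite{OAI}. We will not use that result. We call
\[
\Ex(\omega_N)=\En(\omega_N)-WN^2+\tfrac12N\log N-\Ct N
\]
the \emph{excess} of $\omega_N$.

\subsection{Constructions on parallels}
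Building on \cite{RSZ}, Beltr\'an and Etayo \cite{BE} studied the sets $\Omega(p,r_j,z_j)$ formed by the two poles and $p$ regular polygons. The $j$th polygon has $r_j$ vertices, lies at height $z_j\in(-1,1)$ and is rotated by a phase $\theta_j$. For independent uniform phases, they showed that the best heights are
\begin{equation}\label{heights}
z_j=1-\frac{1+r_j+2(r_1+\dots+r_{j-1})}{N-1},\qquad N=2+r_1+\dots+r_p.
\end{equation}
Their main theorem gives, for $N=239m^2+2$, a choice of the $r_j$ with expected energy
\[
WN^2-\tfrac12N\log N+c_\diamond N+o(N),\qquad c_\diamond=-0.049222\ldots
\]
They also observed that non-integer $r_j$ would formally give the coefficient $\frac{1-\log3}2=-0.049306\ldots$ The theorem was extended to all $N$, with error $O(\sqrt N\log N)$, in \cite{BEL}. The coefficient reported in \cite{K} for the Pearl ensemble of Gariboldi and Gigante agrees with $\frac{1-\log 3}2$ to the digits given there.

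The work closest to ours is that of Kabra et al.\ \cite{K}. They keep $r_j$ constant on long runs of parallels and stagger the polygons in each run. Under an unproved locality assumption they obtain an excess asymptotic to a constant times $N^{2/3}$. In our normalization their constant is about $2\cdot0.0262$. For Riesz energies, deterministic Diamond points are studied in \cite{BMO}, and patches of the triangular lattice are used in \cite{St}.

\subsection{Main results}
The first result solves the optimization problem of \cite{BE} up to a bounded error, with no restriction on the parameters.

\begin{thm}\label{thmA}
Let the phases be independent and uniform. The minimum of the expected logarithmic energy of $\Omega(p,r_j,z_j)$, over all $p$, $r_j$ and $z_j$ giving $N$ points, is
\[
WN^2-\frac12N\log N+\frac{1-\log3}2\,N+\frac{59}{1080}\log N+O(1).
\]
The ensemble of Section \ref{exA} attains it up to $O(1)$.
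\end{thm}

To do better one has to choose the phases. A \emph{Diamond set} is a set $\Omega(p,r_j,z_j)$ with the heights \eqref{heights} and arbitrary phases. It is \emph{admissible} if
\[
r_j^2\ge\frac\pi2(N-1)(1-z_j^2)\qquad(1\le j\le p).
\]
This says that the spacing of the points on a parallel is at most about twice the width of the zone allotted to it. The quasioptimal ensemble of \cite{BE} is admissible. The condition excludes choices such as $r_j\equiv1$, which leave all $N-2$ longitudes free. Let
\begin{align*}
\gamma&=2\sum_{m\ge1}m\log\bigl(1-(-e^{-\pi\sqrt3})^m\bigr)=0.008573\ldots,\\
\kappa&=\frac32\Bigl(\frac{\pi\gamma^2}{16\sqrt3}\Bigr)^{1/3}\frac{\Gamma(5/6)\Gamma(2/3)}{\Gamma(3/2)}=0.0524\ldots
\end{align*}

\begin{thm}\label{thmB}
The minimum of the logarithmic energy over all admissible Diamond sets with $N$ points is
\[
WN^2-\frac12N\log N+\Ct N+\kappa N^{2/3}+O(\sqrt N).
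\]
The set of Section \ref{exB} attains it up to $O(\sqrt N)$.
\end{thm}

The upper bound is an unconditional form of the asymptotics in \cite{K}. We prove it for a set built on their idea, not for the output of their algorithm, which also adjusts the heights slightly. The lower bound shows that no admissible choice of the $r_j$ and $\theta_j$ does better.

The exponent $2/3$ can nevertheless be beaten inside the family $\Omega(p,r_j,z_j)$, with the same order of $p$, by placing several polygons on one parallel.

\begin{thm}\label{thmC}
The $N$-point set of Section \ref{exC} has the form $\Omega(p,r_j,z_j)$ with $p=O(\sqrt N)$, and its logarithmic energy is
\[
WN^2-\frac12N\log N+\Ct N+O(N^{3/5}).
\]
\end{thm}

Each of the three sets is generated with $O(N)$ evaluations of elementary functions. These results do not solve Smale's problem, and we do not claim that the exponent $3/5$ is optimal for $p=O(\sqrt N)$.

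\subsection{Structure of the paper}
Section \ref{formula} gives a formula for the energy. Section \ref{bands} states the estimates for runs of equal polygons, and Section \ref{examples} describes the three constructions. The proofs are in Section \ref{proofs}. Appendix \ref{app} contains the facts we need about Dedekind's function $\eta$.

Throughout, $N$ is large. The positive constants $c,C$ and the implied constants are absolute unless we say otherwise.

\section{A formula for the logarithmic energy}\label{formula}

Put $M=N-1$. Divide $[\frac12,M-\frac12]$ into consecutive intervals $I_1,\dots,I_p$ of lengths $r_1,\dots,r_p$, and let $a_j$ be the midpoint of $I_j$. For $0<a<M$ define
\[
z(a)=1-\frac{2a}M,\qquad w(a)=\frac1a+\frac1{M-a}=\frac4{M(1-z^2)},\qquad t(a)=\frac12\log\frac{1-z}{1+z}.
\]
Then \eqref{heights} reads $z_j=z(a_j)$, and
\begin{equation}\label{der}
t'=w/2,\qquad(1/w)'=z,\qquad(\log w)'=-zw.
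\end{equation}
We write $w_j=w(a_j)$, $t_j=t(a_j)$ and
\[
y_j=r_j^2w_j/4.
\]
Admissibility means that $y_j\ge\pi/2$ for all $j$. Since $\log w$ is convex,
\begin{equation}\label{sums}
\sum_jr_jw_j^\sigma\le\int_{1/2}^{M-1/2}w^\sigma=
\begin{cases}O_\sigma(N^{1-\sigma}),&0<\sigma<1,\\2\log N+O(1),&\sigma=1,\\O_\sigma(1),&\sigma>1.\end{cases}
\end{equation}
Taking $\sigma=\frac12$ and $\sigma=2$, we see that admissible sets satisfy
\begin{equation}\label{count}
p=O(\sqrt N),\qquad\sum_jr_j^{-3}=O(1).
\end{equation}

Let
\[
\varphi(y)=\frac y6-\frac12\log y,\qquad
G(h,\theta)=-\log\bigl|1-e^{-|h|+\ii\theta}\bigr|=\sum_{k\ge1}\frac{e^{-k|h|}\cos k\theta}k.
\]
The minimum of $\varphi$ is $\varphi(3)=\frac{1-\log3}2$. Let $T_{jk}$ be the sum of $G(t_j-t_k,\theta-\theta')$ over the ordered pairs of distinct points on parallels $j$ and $k$, where $\theta,\theta'$ are their longitudes.

\begin{prop}\label{prop}
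For independent uniform phases and $z_1\ge\dots\ge z_p$, the expected energy is least at the heights \eqref{heights}. There it equals
\begin{equation}\label{mean}
\overline{\mathcal E}=WN^2-\frac12N\log N+\frac14\log N+\sum_j\bigl(r_j\varphi(y_j)+\varepsilon_j\bigr)+O(1).
\end{equation}
Here $\varepsilon_j\ge-r_jw_j/2$, and if $y_j\le Y$ then
\begin{equation}\label{eps}
\varepsilon_j=r_jw_j\Bigl(\frac{y_j^2}{60}-\frac{y_j}{12}\Bigr)+O_Y\Bigl(r_jw_j^2+\frac{r_j}N\Bigr).
\end{equation}
A Diamond set has energy $\overline{\mathcal E}+2\sum_{j<k}T_{jk}$, and
\begin{equation}\label{lcm}
T_{jk}=d\,G\bigl(Lh,L(\theta_k-\theta_j)\bigr),
\end{equation}
where $d=\gcd(r_j,r_k)$, $L=\operatorname{lcm}(r_j,r_k)$ and $h=t_k-t_j$.
\end{prop}

The first assertion is \cite[Proposition 2.5]{BE}. The reduction to the least common multiple also appears in \cite{BMO,K}.

With the same notation, put $u_{jk}=2de^{-Lh}$. For an admissible set, \eqref{der} gives $Lh\ge\frac{r_j}2\log(1+2y_j/r_j)\ge c$. Hence
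\begin{equation}\label{u}
2T_{jk}\ge-u_{jk},\qquad T_{jk}=O(u_{jk}).
\end{equation}

\section{Bands of equal polygons}\label{bands}

A \emph{band} $B$ is a maximal run of consecutive parallels with the same number $r_B$ of points. We denote by $n_B$ its number of parallels, by $I_B$ the union of their intervals, and by $y_B^*$ the value of $y_j$ on its last parallel. Put $\yt=\pi\sqrt3/2$ and, for $a\in I_B$,
\[
y_B(a)=r_B^2w(a)/4,\qquad v_B(a)=\log\bigl(y_B(a)/\yt\bigr).
\]
By Proposition \ref{prop}, the excess of a Diamond set is
\begin{equation}\label{split}
\Ex=\sum_BX(B)+2\sideset{}{'}\sum_{j<k}T_{jk}+\sum_j\varepsilon_j+O(\log N).
\end{equation}
Here $\sum'$ runs over pairs in different bands, and
\[
X(B)=r_B\sum_{j\in B}\bigl(\varphi(y_j)-\Ct\bigr)+2\sum_{j<k\text{ in }B}T_{jk}.
\]
We will express $X(B)$ through the functions
\begin{gather*}
\ell_m(y)=2\log\bigl(1-(-e^{-2y})^m\bigr),\\
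f(y)=\varphi(y)-\Ct-\sum_{m\ge1}\ell_m(y),\qquad
\gamma_n(y)=\sum_{m\ge1}\min(m,n)\,\ell_m(y).
\end{gather*}

\subsection{A heuristic computation}
The following balance is the one found in \cite{K}. Staggered polygons look like a triangular lattice when their number of vertices is close to
\[
\varrho(a)=2\sqrt{\yt/w(a)}.
\]
In a band with $\lambda$ points, each point pays $f(y_B)\approx v_B^2/8$, and $v_B'=-zw$. The two ends of the band together pay about $\gamma\varrho$. The total is about $z^2w^2\lambda^3/96+\gamma\varrho$. The best size of a band and the resulting cost per point are therefore
\[
\Lambda(a)=\bigl(96\gamma\sqrt{\yt}\bigr)^{1/3}|z|^{-2/3}w^{-5/6},\qquad
K(a)=3\Bigl(\frac{\gamma^2\yt z^2w}{96}\Bigr)^{1/3}.
\]
A beta integral gives the exact identity
\begin{equation}\label{intK}
\int_0^MK=\kappa M^{2/3}.
\end{equation}

\subsection{The rigorous estimates}
The next three lemmas concern an arbitrary admissible Diamond set.

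\begin{lem}\label{oneband}
If $r_B\ge10$, then $X(B)$ is minimized by the phases $\theta_j=\pi j/r_B$. For these phases,
\[
X(B)=r_B\sum_{j\in B}f(y_j)+r_B\gamma_{n_B}(y_B^*)+O(n_B).
\]
\end{lem}

\begin{defn}
A band is \emph{equatorial} if $M/2$ is interior to $I_B$. It is \emph{regular} if it is not equatorial and
\[
r_B\ge r_0,\qquad n_B\ge r_B^{1/2},\qquad|v_B|\le r_B^{-1/5}\ \text{on }I_B.
\]
Here $r_0$ is the absolute constant of the next lemma. We put $\mu_B=0$ for regular bands and $\mu_B=0.005\,r_B$ for all others.
\end{defn}

\begin{lem}\label{calib}
There are constants $A$ and $r_0$ such that, with $K_A=K\cdot(1-Aw^{1/6})_+$, every band satisfies
\[
X(B)\ge\int_{I_B}K_A+\mu_B-O(n_B).
\]
For an equatorial band the error is $O(\sqrt N)$ instead.
\end{lem}

The surplus $\mu_B$ pays for all interactions between bands.

\begin{lem}\label{cross}
We have $\sum'_{j<k}u_{jk}\le\sum_B\mu_B+O(1)$.
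\end{lem}

\section{Three concrete constructions}\label{examples}

We choose $r_1,r_2,\dots$ starting from the North pole and use the same numbers starting from the South pole. We then say how to place the remaining points. At each step, $\alpha$ denotes $\frac12$ plus the sum of the northern $r_j$ chosen so far.

\subsection{The optimal random ensemble}\label{exA}
Let $s(a)=\sqrt{12/w(a)}$. Take $r_j=6j$ for $j\le M^{1/3}$. After that, let $r_j$ be the integer nearest to $s(\alpha)+3z(\alpha)$, as long as $\alpha+r_j\le M/2$. There remain $O(\sqrt N)$ points. Share them as evenly as possible among the parallels with $|z_j|\le\frac12$, so that each receives $O(1)$ of them. Use the heights \eqref{heights}.

\subsection{The optimal admissible Diamond set}\label{exB}
Take $r_j=6j$ until $\alpha\ge\sqrt N$. We call these parallels the \emph{cap}. Then, as long as $z(\alpha)\ge2N^{-1/10}$, let $r$ be the integer nearest to $\varrho(\alpha+\Lambda(\alpha)/2)$ and add $\lceil\Lambda(\alpha)/r\rceil$ parallels with $r$ points each.

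Fill the remaining central zone with parallels of $\lfloor\varrho(M/2)\rfloor$ points, and add the remainder of the division to the last of them. Use the heights \eqref{heights} and the phases $\theta_j=\pi j/r_j$.

\subsection{Several polygons on a parallel}\label{exC}
Let
\[
\mathcal A=\bigcup_{k\ge0}\{r\in\Z:\ 32^k\le r<32^{k+1},\ 8^k\mid r\}.
\]
If $r$ and $r+g$ are consecutive elements of $\mathcal A$, then $g\asymp r^{3/5}$, and $P=r/g\asymp r^{2/5}$ is an integer.

We first build a Diamond set $\omega^0$. After the cap, let $r_j$ be the largest element of $\mathcal A$ not exceeding $\varrho(\alpha)$, as long as $\alpha+2r_j\le M/2$. Put the remaining points on one central parallel. Use the heights \eqref{heights} and the phases $\theta_j=\pi j/r_j$.

Among the bands between a cap and the central parallel, call all but the first and the last \emph{inner}. Since $\varrho'=2\yt z/\varrho$, the value $\varrho(\alpha)$ grows by less than $6$ at each step. So an inner band has at least $cr_B^{3/5}$ parallels, and two adjacent inner bands use consecutive elements $r$ and $r+g$ of $\mathcal A$. We call their junction a \emph{wall}.

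We now change some longitudes near each wall. Use the coordinate $x=r\theta/2\pi\in\mathbb R/r\Z$. Number the parallels of the two bands by consecutive integers $i$, with $i\le0$ for those with $r$ points and $i\ge1$ for those with $r+g$ points. For $m\ge1$ define
\[
\chi_m(x)=\min\Bigl(1,\frac x{\min(m^2,P)}\Bigr)\quad(0\le x\le P),\qquad\chi_m(x+P)=\chi_m(x)+1,
\]
and
\begin{equation}\label{Psi}
\Psi_m(x)=x+\frac x{2P}+\frac{\chi_m(x)}2,\qquad\Psi_{1-m}(x)=x+\frac x{2P}-\frac{\chi_m(x)}2.
\end{equation}
If parallel $i$ is the $j$th parallel of $\omega^0$, place its points at the solutions of
\[
\Psi_i(x)\in j/2+\Z.
\]
The number of points does not change, and nothing moves when $m^2\ge P$. Let $\omega$ be the resulting set. The width $m^2$ at depth $m$ imitates the parabolic region strained by an edge dislocation in a smectic liquid crystal \cite{dGP}.

Each wall has $O(\sqrt P)$ modified parallels. Each of these is invariant under $x\mapsto x+P$, so it carries $P$ or $P+1$ regular $g$-gons. A wall thus uses $O(P^{3/2})=O(g)$ polygons. The gaps $g$ telescope, so
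\begin{equation}\label{sumg}
\sum_{\text{walls}}g=O(\sqrt N).
\end{equation}
Therefore $\omega$ consists of the poles and $O(\sqrt N)$ regular polygons. If distinct heights are wanted, an arbitrarily small perturbation provides them.

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Proposition \ref{prop}}
Let $x,x'$ have heights $z\ge z'$, and let $t,t'$ be the corresponding values of $\frac12\log\frac{1-z}{1+z}$. Stereographic projection gives
\[
-2\log\|x-x'\|=-\log\bigl((1+z)(1-z')\bigr)+2G(t-t',\theta-\theta').
\]
The last term is absent if one of the points is a pole. Put $b_j=M-a_j$ and sum over all pairs. For arbitrary longitudes, and with $T_{jk}$ computed at the given heights, we get
\begin{equation}\label{exact}
\En=-NM\log2-\sum_jr_j\Bigl(a_j\log\frac{1-z_j}2+b_j\log\frac{1+z_j}2\Bigr)+\sum_{j,k}T_{jk}.
\end{equation}
For regular polygons, $T_{jj}=-r_j\log r_j$. For $j\neq k$, only the frequencies divisible by $L$ survive in the series for $G$. This gives \eqref{lcm}, which has mean zero over the phases. The middle term of \eqref{exact} is least when $(1-z_j)/2=a_j/M$, that is, at the heights \eqref{heights}.

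Write $b=M-a$ and $U(a)=(a+\frac12)\log a+(b+\frac12)\log b+\frac12\log\frac4M$. Since $r_j^2=4y_ja_jb_j/M$,
\[
\overline{\mathcal E}=-NM\log2+M(M-1)\log M-\sum_jr_j\bigl(\tfrac12\log y_j+U(a_j)\bigr).
\]
Integrating the Taylor series of $U$ at $a_j$ gives
\[
\int_{I_j}U=r_jU(a_j)+\frac{r_jy_j}6+\varepsilon_j,\qquad\varepsilon_j=\varepsilon(r_j,a_j)+\varepsilon(r_j,b_j),
\]
where, with $u=r^2/4a<a$,
\[
\varepsilon(r,a)=r\sum_{m\ge1}\Bigl(\frac ua\Bigr)^m\Bigl(\frac u{(2m+1)(2m+2)(2m+3)}-\frac1{4m(2m+1)}\Bigr).
\]
Now \eqref{mean} follows from
\[
\int_{1/2}^{M-1/2}U=\Bigl(M^2-\frac M2+\frac14\Bigr)\log M-\frac{M^2}2-M+M\log2+O(1).
\]

Since $\sum_m\frac1{4m(2m+1)}=\frac{1-\log2}2<\frac16$, we have $\varepsilon(r,a)\ge\frac ra(\frac{u^2}{60}-\frac u6)\ge-\frac r{2a}$. For bounded $u$, the terms with $m\ge2$ add up to $O(r/a^2)$. If, say, $a_j\le b_j$, then $r_j^2/4a_j=y_j(1-a_j/M)$ and $\varepsilon(r_j,b_j)=O_Y(r_j/N)$. This proves \eqref{eps}. \qed

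\subsection{Proof of Theorem \ref{thmA}}
Call a family of errors indexed by $j$ \emph{summable} if the sum of their absolute values is $O(1)$. Put $s_j=s(a_j)$, $e_j=r_j-s_j$ and
\[
c_j=r_j\bigl(\varphi(y_j)-\varphi(3)\bigr)+\varepsilon_j+\frac{r_jw_j}{10}.
\]
Then \eqref{mean} becomes
\begin{equation}\label{A0}
\overline{\mathcal E}=WN^2-\frac12N\log N+\varphi(3)N+\frac14\log N-\frac1{10}\sum_jr_jw_j+\sum_jc_j+O(1).
\end{equation}
With $\xi=r_j/s_j$ we have $y_j=3\xi^2$ and $\varphi(y_j)-\varphi(3)=\frac{\xi^2-1}2-\log\xi$. This is always at least $\frac12(\xi-1)^2$, and near $\xi=1$ it is $(\xi-1)^2+O(|\xi-1|^3)$. The bracket in \eqref{eps} equals $-\frac1{10}$ at $y_j=3$. Using \eqref{eps} for $\xi\le2$ and $\varepsilon_j\ge-r_jw_j/2$ for $\xi>2$, we obtain
\[
\varepsilon_j+r_jw_j/10\ge-Cr_jw_j|\xi-1|-O(r_jw_j^2+r_j/N).
\]
These estimates give
\begin{align}
c_j&\ge\frac{r_je_j^2}{4s_j^2}-O\Bigl(r_jw_j^2+\frac{r_j}N\Bigr)&&\text{for all }j,\label{A1}\\
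c_j&=\frac{e_j^2}{s_j}+O_{e_*}\Bigl(r_jw_j^{3/2}+\frac{r_j}N\Bigr)&&\text{if }|e_j|\le e_*,\label{A2}
\end{align}
for any constant $e_*$. Both errors are summable by \eqref{sums}.

\subsubsection{The cost of rounding}
Let $\langle x\rangle$ be the distance from $x$ to $\Z$, so that $|e_j|\ge\langle s_j\rangle$. Let $\psi$ be a $1$-periodic primitive of $\langle x\rangle^2-\frac1{12}$. On $Z=[M^{2/3},M/2]$ put
\[
\delta=6(1-z)=\frac{12a}M,\qquad V=\frac{\psi(s)}{s\delta},\qquad D=\frac w{144}-V'.
\]
Extend $D$ by $D(M-a)=D(a)$, and by zero elsewhere. On $Z$ we have $s\asymp\sqrt a$, $s'=6z/s$, $s''=O(s^{-3})$ and $s\delta\ge c$. Hence
\begin{equation}\label{AD}
V=O(1),\qquad D=O(M^{-1/3}),\qquad\int D=\frac{\log N}{216}+O(1).
\end{equation}

Suppose that $I_j\subset Z$ and $s_j/2\le r_j\le2s_j$, and write $\delta_j=\delta(a_j)$. At the endpoints of $I_j$, the function $s$ takes the values
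\[
s_j\pm(3-\delta_j/2)+O\bigl((1+|e_j|)/s_j\bigr).
\]
By periodicity, the increment of $\psi(s)$ over $I_j$ is $-\delta_j\psi'(s_j)+O(\delta_j^2+(1+|e_j|)/s_j)$. The functions $s\delta$ and $w=12/s^2$ vary on $I_j$ by a factor $1+O(1/s_j)$. Therefore
\begin{equation}\label{A3}
\int_{I_j}D=\frac{\langle s_j\rangle^2}{s_j}+O\Bigl(\frac{\delta_j}{s_j}+\frac{1+|e_j|}{s_j^2\delta_j}\Bigr).
\end{equation}
For bounded $e_j$ the error is $O(r_j/M+r_jMa_j^{-5/2})$, which is summable over $Z$. The mirror image of $Z$ is treated in the same way.

\subsubsection{The lower bound}
We claim that $c_j\ge\int_{I_j}D$ up to summable errors. If $r_j\notin[s_j/2,2s_j]$, the main term of \eqref{A1} is at least $r_j/16$, and the claim follows from \eqref{AD}. So assume $r_j\in[s_j/2,2s_j]$.

If $D$ vanishes on $I_j$, use \eqref{A1}. At most three intervals have one of $M^{2/3}$, $M/2$, $M-M^{2/3}$ in their interior, and for them $\int_{I_j}D=O(1)$. For the remaining intervals \eqref{A3} applies. If $|e_j|>e_*\ge1$, its right-hand side is $O(|e_j|/s_j)$, while the main term of \eqref{A1} is at least $e_j^2/8s_j$. This suffices once $e_*$ is a large constant. If $|e_j|\le e_*$, compare \eqref{A2} with \eqref{A3}. The claim is proved.

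Thus $\sum c_j\ge\frac1{216}\log N-O(1)$. The lower bound follows from \eqref{A0} and \eqref{sums}, because $\frac14-\frac15+\frac1{216}=\frac{59}{1080}$.

\subsubsection{The upper bound}
Consider the ensemble of Section \ref{exA}. For $j\le M^{1/3}$ we have $a_j=3j^2+\frac12$, so $e_j=O(1/j+j^3/M)$. For the later parallels,
\[
s_j=s(\alpha)+3z(\alpha)+O(1/s_j),
\]
so $|e_j|\le\frac12+O(1/s_j)$ and $e_j^2=\langle s_j\rangle^2+O(1/s_j)$. The final sharing affects only the central parallels. It moves their $a_j$ by $O(\sqrt N)$ and leaves $e_j=O(1)$.

The initial parallels, their mirror images and the central parallels contribute $O(1)$ both to $\sum e_j^2/s_j$ and to $\int D$. For the others, \eqref{A2} and \eqref{A3} give $c_j=\int_{I_j}D$ up to summable errors. Hence $\sum c_j=\frac1{216}\log N+O(1)$. Finally, $\int_{I_j}w=r_jw_j+O(r_jw_j^2)$ for this ensemble, so $\sum r_jw_j=2\log N+O(1)$. Now apply \eqref{A0}. \qed

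\subsection{Proof of Lemma \ref{oneband}}
Write $r=r_B$ and $\nu=r/2\ge5$. For $j,j+m\in B$ put $\sigma=2my_j$ and $Q=e^{-r(t_{j+m}-t_j)}$. Since $1/w$ is $1$-Lipschitz and $t'=w/2$,
\[
(1-\sigma/\nu)_+^\nu\le Q\le(1+\sigma/\nu)^{-\nu}.
\]
The two bounds differ from $e^{-\sigma}$ by at most $\sigma^2e^{-\sigma}/\nu$ and $\frac{\sigma^2}{2\nu}(1+\sigma/5)^{-5}$, respectively. So
\begin{equation}\label{Q}
Q=e^{-2my_j}+O(r^{-1}m^{-3}).
\end{equation}
Also $q_j:=e^{-r(t_{j+1}-t_j)}\le(1+\pi/5)^{-5}<0.1$.

Let $\beta_j=r(\theta_{j+1}-\theta_j)-\pi$ and $\beta=\beta_j+\dots+\beta_{j+m-1}$. By \eqref{lcm},
\[
T_{j,j+m}/r=-\log\bigl|1-(-1)^mQe^{\ii\beta}\bigr|,\qquad Q=q_j\cdots q_{j+m-1}.
\]
Compare this with its value when all $\beta_i$ vanish. For odd $m$ it is no smaller, and for $m=1$ it is larger by at least $2q_j\sin^2(\beta_j/2)/1.1^2$. For even $m$ it is smaller by at most
\[
\frac{2Q\sin^2(\beta/2)}{(1-Q)^2}\le\frac{m\,10^{1-m}}{0.99^2}\sum_{i=j}^{j+m-1}2q_i\sin^2\frac{\beta_i}2.
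\]
Each $i$ occurs for at most $m$ values of $j$, and
\[
0.99^{-2}\sum_{m\text{ even}}m^210^{1-m}<0.43<1.1^{-2}.
\]
So the choice $\beta_j\equiv0$ is optimal.

For this choice, \eqref{Q} gives $2T_{j,j+m}=-r\ell_m(y_j)+O(m^{-3})$. If $k_j$ parallels of $B$ come after $j$, then
\[
X(B)=r\sum_{j\in B}f(y_j)+r\sum_{j\in B}\sum_{m>k_j}\ell_m(y_j)+O(n_B).
\]
By \eqref{der}, $|1/y_j-1/y_B^*|\le4k_j/r$. On $y\ge\pi/2$, the derivative of $\ell_m$ with respect to $1/y$ is $O(e^{-m})$. Replacing $y_j$ by $y_B^*$ in the middle term therefore costs $O(1)$, and turns that term into $r\gamma_{n_B}(y_B^*)$. \qed

\subsection{Proof of Lemma \ref{calib}}
We drop the index $B$. We choose $A$ large, and then $r_0$ large in terms of $A$. By \eqref{count}, only $O(1)$ parallels have $r<r_0$, so their bands are covered by the error term. Assume $r\ge r_0$.

By \eqref{der}, $|(1/y)'|\le4/r^2$, and so $y\ge1$ on $I$. Put $f_1=\min(1,f)$ and $u=\min(1,|v|)$. Both are Lipschitz functions of $1/y$, and $f_1(y)\ge cu^2$ by Lemma \ref{eta}. Lemma \ref{oneband} gives
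\[
X(B)\ge\int_IK_A+S-O(n),\qquad S:=\int_I\bigl(f_1(y)-K_A\bigr)+r\gamma_n(y^*).
\]
It remains to bound $S$ from below. We have
\begin{equation}\label{KA}
K_A\le CA^{-2}\ \text{everywhere},\qquad K_A\le Cr^{-2/3}\ \text{where }u<1.
\end{equation}
Hence there is a constant $C_1$, independent of $A$, such that
\begin{equation}\label{outside}
f_1(y)-K_A\ge cu^2\quad\text{outside }I'=\{a\in I:|v|\le C_1r^{-1/3}\}.
\end{equation}
Until the last step we assume that $B$ is not equatorial.

\subsubsection{The estimate on $I'$}
Since $v$ is monotone, $I'$ is an interval. We claim that
\begin{equation}\label{inside}
\int_{I'}\bigl(f_1(y)-K_A\bigr)\ge-\gamma r+\tfrac12A\gamma r^{2/3}.
\end{equation}
This is clear if $I'$ has measure zero. Otherwise let $\lambda$ be its length and $a_0$ its midpoint, and put $z_0=z(a_0)$, $w_0=4\yt/r^2$ and $\epsilon=r^{-1/3}$. On $I'$ we have $w=(1+O(\epsilon))w_0$ and $f_1(y)=(1+O(\epsilon))v^2/8$. The Cauchy--Schwarz inequality and an integration by parts give
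\begin{align*}
\int_{I'}v^2&\ge\frac{12}{\lambda^3}\Bigl(\int_{I'}(a-a_0)v\Bigr)^2
=\frac3{\lambda^3}\Bigl(\int_{I'}\Bigl(\frac{\lambda^2}4-(a-a_0)^2\Bigr)zw\Bigr)^2\\
&\ge(1-C\epsilon)\frac{z_0^2w_0^2\lambda^3}{12}.
\end{align*}
By the inequality of arithmetic and geometric means and the concavity of $|z|^{2/3}$ on $I'$,
\[
\frac{z_0^2w_0^2\lambda^3}{96}+\frac{\gamma r}2+\frac{\gamma r}2\ge3\lambda\Bigl(\frac{\gamma^2\yt z_0^2w_0}{96}\Bigr)^{1/3}\ge(1-C\epsilon)\int_{I'}K.
\]
Since $w^{1/6}\ge\epsilon$, for large $A$ we deduce that
\[
\int_{I'}K_A\le(1-A\epsilon/2)\Bigl(\int_{I'}f_1(y)+\gamma r\Bigr).
\]
This implies \eqref{inside}.

\subsubsection{Long bands}
Let $n\ge r^{1/2}$ and $V=\max_Iu$. By Lemma \ref{eta},
\[
\gamma_n(y^*)\ge\gamma-CV-Ce^{-n}.
\]
If $V\le4C_1r^{-1/3}$, then the band is regular, and \eqref{outside} and \eqref{inside} give $S\ge0$ for large $A$.

Suppose that $V>4C_1r^{-1/3}$. Over a length $r^{3/2}$ the function $u$ changes by $O(r^{-1/2})$. So $u\ge V/2$ on a subinterval of $I\setminus I'$ of that length. Therefore
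\[
S\ge cr^{3/2}V^2-CrV\ge\tfrac c2r^{3/2}V^2.
\]
This is nonnegative, and it is at least $r$ if $V>r^{-1/5}$. Thus $S\ge\mu_B$.

\subsubsection{Short bands}
Let $n<r^{1/2}$. By \eqref{KA}, $K_A\le CA^{-2}f_1(y)+Cr^{-2/3}$. Keep only the last parallel in the integral of $f_1$, and apply Lemma \ref{eta}. This gives
\[
S/r\ge f_1(y^*)+\gamma_n(y^*)-CA^{-2}-Cr^{-1/6}\ge0.005.
\]

\subsubsection{The equatorial band}
If $r\ge C_2\sqrt N$ with $C_2$ large, then $f_1(y)=1$ on $I$, and so $S\ge r/2$. Otherwise apply \eqref{outside} and \eqref{inside} on each side of $M/2$. This gives $S\ge-2\gamma r\ge\mu_B-O(\sqrt N)$. \qed

\subsection{Proof of Lemma \ref{cross}}
Consider a pair $j<k$ in different bands. Put $m=k-j$, $R=\max(r_j,r_k)$ and $\rho=\min_{j\le i\le k}r_i$. Call the pair \emph{negligible} if $Lh\ge cR^{1/5}$, for a suitably small $c$. Then $u_{jk}=O(r_j^{-3}r_k^{-3})$, so by \eqref{count} such pairs contribute $O(1)$ in total.

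Since $L\ge R$, pairs with $h\ge\frac12\log(\pi/3.1)$ are negligible. For the other pairs, $w$ varies on $[a_j,a_k]$ by a factor at most $\pi/3.1$, because $|d\log w/dt|\le2$. By admissibility, $w\ge6.2/\rho^2$ on this interval. Hence
\begin{equation}\label{h}
h\ge\frac{3.1}{\rho^2}\Bigl(\frac{r_j+r_k}2+\sum_{j<i<k}r_i\Bigr).
\end{equation}

Two more kinds of pairs are negligible. If a regular band lies strictly between $j$ and $k$, then \eqref{h} gives $Lh\ge R\rho^{-1/2}\ge R^{1/2}$. If $j$ and $k$ lie in adjacent regular bands, compare the two functions $v_B$ at the common endpoint. This gives $r_j\asymp r_k$ and $d\le|r_j-r_k|=O(R^{4/5})$. So $L\ge cR^{6/5}$, while $h\ge1/R$.

We charge each remaining pair to an irregular band $B$ that meets $[j,k]$. Note that $\rho\le r_B$. Write $\min(r_j,r_k)=x\rho$, so that $x\ge1$ and $d\le x\rho$.

If $r_j=r_k$, we can take $B$ strictly between $j$ and $k$. By \eqref{h}, $Lh\ge3.1xm$, and so $u_{jk}\le2\rho e^{-3.1m}$. For each $m$, a band receives at most $m-1$ such pairs.

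If $r_j\ne r_k$, write $\{r_j,r_k\}=\{\alpha d,\beta d\}$ with $\alpha<\beta$. Then $L=\beta x\rho$, $\beta\ge2$ and $\beta(1+\beta/\alpha)\ge6$. By \eqref{h}, $Lh\ge3.1x(2m+1)$, and so $u_{jk}\le2\rho e^{-3.1(2m+1)}$. The range $[j,k]$ crosses an end of $B$, so for each $m$ the band receives at most $2m$ such pairs.

The total charged to $B$ is at most
\[
r_B\Bigl(\frac{2e^{-6.2}}{(1-e^{-3.1})^2}+\frac{4e^{-9.3}}{(1-e^{-6.2})^2}\Bigr)<(0.0045+0.0004)\,r_B<\mu_B.
\]
This proves the lemma. \qed

\subsection{Proof of Theorem \ref{thmB}}
\subsubsection{The lower bound}
By Proposition \ref{prop} and \eqref{sums}, $\sum\varepsilon_j\ge-O(\log N)$. Insert \eqref{u} and Lemmas \ref{calib} and \ref{cross} into \eqref{split}. The terms $\mu_B$ cancel and $\sum n_B=p=O(\sqrt N)$. So
\[
\Ex\ge\int_{1/2}^{M-1/2}K_A-O(\sqrt N).
\]
Since $K-K_A=O(\sqrt w)$, the bound follows from \eqref{sums} and \eqref{intK}.

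\subsubsection{The upper bound}
Consider the set of Section \ref{exB}. Take one of the runs added by the recursion, with $n$ parallels, interval $I$, length $\lambda=nr$ and midpoint $a_0$. Below, $z$ and $w$ are evaluated at $a_0$. Put
\[
\eta_1=\lambda zw\asymp z^{1/3}w^{1/6}=o(1),\qquad\eta_2=\frac\lambda{Mz}\asymp\frac{z^{-5/3}w^{-5/6}}M.
\]
Up to constants, these bound the relative variations of $w$ and $z$ on $I$. The stopping rule ensures that $z$ loses at most a quarter of its value on $I$.

We have $n\asymp\eta_1^{-2}$, $r=\varrho(a_0)+O(1)$ and $1/r=O(\eta_1^2)$. Hence $\lambda=\xi\Lambda(a_0)$ with $\xi=1+O(\eta_1+\eta_2)$, and by \eqref{der}
\[
v(a)=-w\Bigl(z(a-a_0)-\frac{(a-a_0)^2}M\Bigr)+O(\eta_1^2).
\]
In particular, these runs are regular bands. The two terms in the bracket are orthogonal on $I$. By Lemmas \ref{oneband} and \ref{eta},
\[
X(B)=\Bigl(\frac{z^2w^2\lambda^3}{96}+\gamma\varrho(a_0)\Bigr)\bigl(1+O(\eta_1+\eta_2^2)\bigr)+O(n).
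\]
The first factor equals $\lambda K(a_0)(\xi^2+2/\xi)/3$, and $\xi^2+2/\xi$ is stationary at $\xi=1$. Therefore
\[
X(B)=\bigl(1+O(\eta_1+\eta_2^2)\bigr)\int_IK+O(n).
\]
Summed over these bands, the errors are at most a constant times
\[
p+\int_0^M\sqrt w+M^{1/3}\int_{N^{-1/10}}^1z^{-8/3}\,dz=O(\sqrt N).
\]

The caps and the last central parallel contain $O(\sqrt N)$ points and have $\pi/2\le y_j\le C$. The rest of the central zone contains $O(N^{9/10})$ points and has $f(y_j)=O(N^{-2/5})$. So the set is admissible, and these parts contribute $O(\sqrt N)$ to $\sum X(B)$ and to $\sum\mu_B$. Finally, $\sum\varepsilon_j=O(\log N)$ by \eqref{eps}. Now \eqref{split}, \eqref{u}, Lemma \ref{cross} and \eqref{intK} give $\Ex\le\kappa N^{2/3}+O(\sqrt N)$. \qed

\subsection{Proof of Theorem \ref{thmC}}
\subsubsection{Reduction to one wall}
The set $\omega^0$ is admissible and its $y_j$ are bounded. Outside the caps and the central parallel, $v_B=O(r_B^{-2/5})$, so $f(y_j)=O(w_j^{2/5})$. Inner bands are regular, so $\sum\mu_B=O(\sqrt N)$. They also satisfy $r_B\gamma_{n_B}(y_B^*)=\gamma r_B+O(r_B^{3/5})$. Combining \eqref{split} with Lemmas \ref{oneband} and \ref{cross}, \eqref{sums} and \eqref{sumg}, we get
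\begin{equation}\label{base}
\Ex(\omega^0)=\gamma\sum_{\text{walls}}r+O(N^{3/5}).
\end{equation}

By \eqref{exact}, passing from $\omega^0$ to $\omega$ changes only the terms $T_{jk}$ that involve a modified parallel. The \emph{window} of a wall consists of its parallels with $|i|\le r^{1/2}$. Different windows are disjoint.

In both sets, a modified parallel is invariant under rotation by $2\pi/g$. So only frequencies divisible by $g$ enter its interactions. Its distance in $t$ from any parallel outside its window is at least $cr^{-1/2}$, and $gr^{-1/2}\ge cN^{1/40}$. All such interactions therefore add up to $o(1)$.

We will show that the sum of the $T_{ii'}$ over one window changes by
\begin{equation}\label{goal}
-\gamma r+O(g\sqrt P).
\end{equation}
Since $\sqrt P=O(N^{1/10})$, the theorem then follows from \eqref{base} and \eqref{sumg}.

Fix a smooth $\beta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. Split $G=G^\flat+G^\sharp$ by inserting the factors $\beta(k/r)$ and $1-\beta(k/r)$ in its series. Split $T=T^\flat+T^\sharp$ accordingly. From \eqref{Psi},
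\begin{equation}\label{slopes}
\frac12\le\Psi_i'\le2,\qquad\int_0^P|\Psi_i'-1|\le1.
\end{equation}

\subsubsection{High frequencies}
By Poisson summation, $G^\sharp(h,\theta)=\sum_{n\in\Z}F_H(x+nr)$, where $H=r|h|$ and
\[
F_H(x)=\int_0^\infty\bigl(1-\beta(\xi)\bigr)e^{-H\xi}\cos(2\pi\xi x)\,\frac{d\xi}\xi.
\]
For $H\ge1$, integration by parts shows that $F_H$ and its derivatives of order at most two in $x$ and $H$ are $O(e^{-H/10}(1+|x|)^{-4})$. The same bound holds for $F_0$ and $F_0'$ on $|x|\ge\frac12$.

For two parallels of the window with $|i-i'|=l$, we have $H=2\yt l(1+O(1/P))$. Put
\[
\tau_l=\sum_{n\in l/2+\Z}F_{2\yt l}(n).
\]
Here and below, $n=0$ is omitted when $l=0$. Poisson summation gives $\tau_l=-\ell_l(\yt)/2$ for $l\ge1$. We claim that in $\omega$
\begin{equation}\label{high}
T^\sharp_{ii'}=r\tau_l+O(ge^{-cl}).
\end{equation}

Lift the points to $\mathbb R$. When $i=i'$ this adds the interaction of each point with its own translates by $r\Z$, which is $O(r^{-3})$ in total. Let $x$ be a point of parallel $i$, and let $\delta(x)\in[-\frac12,\frac12]$ be congruent to $\Psi_{i'}(x)-\Psi_i(x)$ modulo $1$. The points of parallel $i'$ are the numbers $x_n$, for $n\in l/2+\Z$, defined by
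\[
\int_x^{x_n}\Psi_{i'}'=n-\delta(x).
\]
By \eqref{slopes}, the numbers $x_n-x$ and $n-\delta(x)$ agree in sign and within a factor $2$. They differ by at most the integral of $|\Psi_{i'}'-1|$ over the interval of center $x$ and radius $2|n|+1$. Summed over the points $x$ of one period $[0,P)$, these differences are $O(1+|n|)$. So replacing every $F_H(x_n-x)$ by $F_H(n-\delta(x))$ costs $O(e^{-cl})$ per period.

If $l=0$, then $\delta=0$. If $l\ge1$, the function $\delta\mapsto\sum_nF_H(n-\delta)$ is even and smooth, so it equals
\[
\tau_l+O\bigl(e^{-cl}(\delta^2+1/P)\bigr).
\]
We check that $\sum_x\delta(x)^2=O(l^2)$ over one period. The points $x$ are $\frac12$-separated. The difference $\Psi_1-\Psi_0$ is an integer on $[1,P]$. Every other difference of consecutive $\Psi_i$ is $\pm(\chi_{m+1}-\chi_m)/2$, which is $O(1/m)$ and vanishes for $(m+1)^2\le x\le P$. So for each of these differences, the distance to $\Z$ has $\ell^2$ norm $O(1)$ on the points $x$. The triangle inequality gives the bound. There are $g$ periods, each with $P$ or $P+1$ points, so \eqref{high} follows.

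In $\omega^0$, \eqref{high} holds for pairs on the same side of the wall, by the same proof with $\delta=0$. For pairs on opposite sides, $L=r(P+1)$ and $T^\sharp_{ii'}=T_{ii'}=O(ge^{-Pl})$.

There are $2l$ ordered pairs at distance $l$ on opposite sides, and for $l<\sqrt P$ they all consist of modified parallels. Only $O(\sqrt P)$ parallels are modified. Thus $\sum T^\sharp_{ii'}$ changes by
\[
r\sum_{l\ge1}2l\tau_l+O(g\sqrt P)=-\gamma r+O(g\sqrt P).
\]

\subsubsection{Low frequencies}
Add the term $G^\flat(0,0)$ for each point of the window. This adds the same constant for both sets, and turns $\sum T^\flat_{ii'}$ into
\begin{equation}\label{low}
\sum_{1\le k\le r/4}\beta(k/r)\,\mathcal Q_k\bigl(S(k)\bigr),\qquad
\mathcal Q_k(\zeta)=\frac1k\sum_{i,i'}e^{-k|t_i-t_{i'}|}\zeta_i\overline{\zeta_{i'}}.
\end{equation}
Here $S_i(k)$ is the sum of $e^{-2\pi\ii kx/r}$ over the points of parallel $i$. For $\omega^0$ all these sums vanish. For $\omega$ they vanish unless $g\mid k$ and parallel $i$ is modified.

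The Fourier transform of $e^{-k|t|}/k$ is $2/(k^2+\xi^2)$, which lies between $0$ and $2/\xi^2$. So $\mathcal Q_k$ is positive semidefinite, and
\begin{equation}\label{prim}
\mathcal Q_k(\zeta)\le2\int_{\mathbb R}\Bigl|\sum_{t_i\le t}\zeta_i\Bigr|^2dt\qquad\text{if }\sum_i\zeta_i=0.
\end{equation}

Let $b(u)=u-\lfloor u\rfloor-\frac12$. The counting measure of parallel $i$ is $\Psi_i'\,dx-d[b(\Psi_i-j/2)]$. Write $S=S'+S''$ for the contributions of these two terms.

For $S''$, integrate by parts and expand $b$ in its Fourier series. This gives
\[
|S_i''(k)|\le\frac kr\sum_{n\ne0}\frac1{|n|}\Bigl|\int_0^re^{2\pi\ii(n\Psi_i(x)-kx/r)}\,dx\Bigr|.
\]
We have $|n\Psi_i'-k/r|\ge|n|/4$. For a modified parallel $i\in\{m,1-m\}$, the slope $\Psi_i'$ has $2g$ jumps, each of size $1/(2m^2)$. Integrating exactly on each linear piece shows that the last integral is $O(g/(|n|m^2))$. Hence $\sum_i|S''_i(k)|=O(gk/r)$, and
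\[
\sum_{g\mid k,\ k\le r/4}\mathcal Q_k\bigl(S''(k)\bigr)\le C\sum_{g\mid k,\ k\le r/4}\frac{g^2k}{r^2}=O(g).
\]

For $S'$, \eqref{Psi} gives $S'_m(k)=-S'_{1-m}(k)$, so \eqref{prim} applies. The partial sums that occur there are $\pm\frac12\int_0^r\Phi_m(x)e^{-2\pi\ii kx/r}dx$, where
\[
\Phi_m=\sum_{m\le m'<\sqrt P}\chi'_{m'},\qquad0\le\Phi_m(x)\le\frac C{m+\sqrt x}\quad(0<x<P).
\]
Each $m$ occurs on a set of $t$ of length $O(1/r)$. By Parseval's identity,
\[
\sum_{k\ge1}\mathcal Q_k\bigl(S'(k)\bigr)\le C\sum_m\int_0^r\Phi_m^2\le Cg\int_0^P\sum_{m\ge1}\frac{dx}{(m+\sqrt x)^2}=O(g\sqrt P).
\]
Since $0\le\mathcal Q_k(S)\le2\mathcal Q_k(S')+2\mathcal Q_k(S'')$, the sum \eqref{low} is $O(g\sqrt P)$. This proves \eqref{goal} and the theorem. \qed

\appendix
\section{The energy of a stretched triangular lattice}\label{app}

We use two classical facts about Dedekind's function $\eta$. First, the modular invariant function $\operatorname{Im}\tau\,|\eta(\tau)|^4$ attains its maximum exactly on the $SL_2(\Z)$-orbit of $\tau_0=e^{\ii\pi/3}$ \cite{OPS}. Second, $|\eta(\tau_0)|=3^{1/8}\Gamma(1/3)^{3/2}/(2\pi)$ by the Chowla--Selberg formula (see \cite[Section 7.3]{BS}).

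\begin{lem}\label{eta}
Write $y=\yt e^v$.
\begin{enumerate}
\item Near $v=0$ we have $f(y)=v^2/8+O(|v|^3)$. Moreover $f(y)\ge c\min(1,v^2)$ for $y\ge1$, and $f(y)\to\infty$ as $y\to\infty$.
\item For $y\ge\pi/2$ and $n\ge1$ we have $\gamma_n(y)>0$,
\[
|\gamma_n(y)-\gamma|\le C\bigl(\min(1,|v|)+e^{-n}\bigr),\qquad f(y)+\gamma_n(y)\ge0.006.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $F(\tau)=-\frac12\log(\pi\operatorname{Im}\tau\,|\eta(\tau)|^4)$. The product formula for $\eta$ gives $f(y)=F(\frac12+\ii y/\pi)-\Ct$, and the value of $|\eta(\tau_0)|$ gives $f(\yt)=0$. Points in the orbit of $\tau_0$ have imaginary part $\sqrt3/2$, or at most $\sqrt3/6<1/\pi$. So $f(y)>0$ for $y\ge1$, $y\neq\yt$. Clearly $f(y)\sim y/6$ as $y\to\infty$.

The stabilizer of $\tau_0$ acts on the tangent plane by rotations of order three. So the Hessian of $F$ at $\tau_0$ is a multiple of the identity. Its trace is $1/(2(\operatorname{Im}\tau_0)^2)$, because $\log|\eta|$ is harmonic. This proves (1).

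For (2), put $q=e^{-2y}\le e^{-\pi}$. Then $\ell_1\ge1.9q$, $\ell_m>0$ for odd $m$, and $\ell_m\ge-2.01q^m$ for even $m$. Hence $\gamma_n>0$ and $\gamma_n\ge\gamma_1-2.1q^2$. The bound for $\gamma_n-\gamma$ follows from the geometric decay of $\ell_m$ and $\ell_m'$. Finally,
\[
f+\gamma_n\ge f+\gamma_1-2.1q^2=\varphi(y)-\Ct-2.1e^{-4y}.
\]
For $y\le5/2$ this is at least $\varphi(5/2)-\Ct-2.1e^{-2\pi}>0.01$. For $y\ge5/2$ it is at least $\varphi(3)-\Ct-2.1e^{-10}>0.006$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} C. Beltr\'an and U. Etayo, \emph{The Diamond ensemble: a constructive set of points with small logarithmic energy}, arXiv:1809.09416; J. Complexity \textbf{59} (2020).

\bibitem{BEL} C. Beltr\'an, U. Etayo and P. R. L\'opez-G\'omez, \emph{Low energy points on the sphere and the real projective plane}, arXiv:2206.08086.

\bibitem{BMO} C. Beltr\'an, J. Marzo and J. Ortega-Cerd\`a, \emph{A set of points with optimal $L^2$ spherical cap discrepancy}, arXiv:2609.27708.

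\bibitem{BS} L. B\'etermin and E. Sandier, \emph{Renormalized energy and asymptotic expansion of optimal logarithmic energy on the sphere}, Constr. Approx. \textbf{47} (2018), 39--74.

\bibitem{BHS} J. S. Brauchart, D. P. Hardin and E. B. Saff, \emph{The next-order term for optimal Riesz and logarithmic energy asymptotics on the sphere}, Contemp. Math. \textbf{578} (2012), 31--61.

\bibitem{dGP} P. G. de Gennes and J. Prost, \emph{The Physics of Liquid Crystals}, 2nd ed., Oxford University Press, 1993.

\bibitem{K} R. Kabra, W. Dehaen, A. Karlova, M. Hamilton, J. Carreira, M. Ovsjanikov and J. T. Barron, \emph{A linear-time construction on $\Sp$ achieving a sublinear energy gap on Smale's seventh problem}, arXiv:2611.15783.

\bibitem{OAI} OpenAI, \emph{Triangular minimality for planar Coulomb renormalized energy}, preprint, September 2026, github.com/openai/math.

\bibitem{OPS} B. Osgood, R. Phillips and P. Sarnak, \emph{Extremals of determinants of Laplacians}, J. Funct. Anal. \textbf{80} (1988), 148--211.

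\bibitem{RSZ} E. A. Rakhmanov, E. B. Saff and Y. M. Zhou, \emph{Minimal discrete energy on the sphere}, Math. Res. Lett. \textbf{1} (1994), 647--662.

\bibitem{Sm} S. Smale, \emph{Mathematical problems for the next century}, Math. Intelligencer \textbf{20} (1998), no.~2, 7--15.

\bibitem{St} S. Steinerberger, \emph{A set of points on the sphere with small Riesz energy}, arXiv:2607.08049.

\end{thebibliography}

\end{document}
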